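\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{cnstr}{Construction}
\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{\textbf{Optimal Locally Repairable Codes\\ and Projections to the Base Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally repairable codes (LRCs) allow a storage system to rebuild a lost symbol from a few surviving ones. Tamo, Papailiopoulos and Dimakis obtained LRCs by splitting a Reed-Solomon (RS) codeword into groups and re-encoding each group with a bidiagonal matrix. They proved that these codes have optimal distance by means of matroid circuits, determinant expansions and permanents. We give a short, direct proof of their theorem. For each nonzero codeword we choose one linear map to the base field. This map turns the codeword into a nonzero RS codeword padded with zeros, and it erases the first nonzero symbol of every nonzero group. Counting the surviving symbols and the erased ones gives the optimal distance.
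\end{abstract}

\section{Introduction}

Large storage systems protect their data with erasure codes, and the most common task of such a code is to replace a single lost symbol. An RS code of dimension $k$ does this, in its standard repair procedure, by reading $k$ other symbols. Codes with cheaper repair have therefore been deployed in Windows Azure Storage \cite{azure} and tested on Facebook's Hadoop system \cite{xoring}.

One measure of the cost of a repair is its \emph{locality}, the number of symbols that it reads \cite{ghsy,pd}. An $(n,k,r)$ \emph{locally repairable code} (LRC) has length $n$ and dimension $k$, and each of its symbols is a function of at most $r$ others. Locality has a price in reliability. As shown in \cite{ghsy} for linear codes, and in \cite{pd} in general, every $(n,k,r)$ LRC has minimum distance
\begin{equation}
d\le n-k-\left\lceil \frac{k}{r}\right\rceil+2.
\label{eq:bound}
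\end{equation}
An LRC is called \emph{optimal} if equality holds.

Tamo, Papailiopoulos and Dimakis \cite{tpd} gave explicit optimal LRCs whenever $r+1$ divides $n$. Their codes can be built on top of RS data that is already stored, with arbitrary evaluation points. The encoder is very simple, but its analysis has several layers. The distance is first expressed through unions of circuits of a matroid. The small circuits are then identified by expanding $k\times k$ minors into Vandermonde determinants, and cancellation in this expansion is excluded by showing that certain rectangular permanents are monic polynomials.

{\bf Our Contribution:}
We prove the main theorem of \cite{tpd}, for the same code and the same field, by counting the nonzero symbols of a codeword directly. The $k$ message symbols cannot span a field extension of degree $k+1$, so some nonzero linear map to the base field vanishes on all of them. For a suitable choice of this map, the image of the codeword is a nonzero RS codeword padded with zeros. Each group met by this RS codeword also contains a nonzero symbol that the map sends to zero. The two counts add up to \eqref{eq:bound}. The proof needs only elementary linear algebra and the fact that a nonzero polynomial of degree less than $k$ has fewer than $k$ roots. It uses no result of \cite{tpd}, and \eqref{eq:bound} is quoted only to justify the word ``optimal.''

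The closest earlier work is \cite{tpd} itself, which contains the construction, Theorem~\ref{thm:main} and Corollary~\ref{cor:mr}. We know of no other analysis of this code. Short optimality proofs are known for different codes: Silberstein {\it et al.} \cite{srkv} rely on the rank distance of Gabidulin codes, and Tamo and Barg \cite{tb} obtain much smaller fields from polynomials that are constant on the repair groups. These proofs rest on the special structure of the respective codes, and they do not give the theorem considered here. Applying a linear map to the base field in every coordinate is a classical device from the theory of trace codes \cite{delsarte,stichtenoth}. The span of the entries of a vector over the base field is likewise a basic object in rank-metric coding \cite{gabidulin}. What we add is the choice of the map and the count in Lemma~\ref{lem:proj}.

Section~\ref{sec:code} recalls the code and states the theorem. Section~\ref{sec:proj} proves the one lemma that we need, and Section~\ref{sec:opt} deduces the theorem. The last two technical sections are further uses of the lemma: Section~\ref{sec:mr} treats decoding beyond the minimum distance, and Section~\ref{sec:gen} treats several erasures in one group.

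\section{Code Construction}
\label{sec:code}

Suppose that $r+1$ divides $n$, put $m=\frac{nr}{r+1}$, and let $1\le r\le k\le m$. We write $\wt(\cdot)$ for the Hamming weight.

\begin{cnstr}[from \cite{tpd}]
\label{con:main}
Let $\F=\F_p$ be a field with $p\ge m$ elements, and let $\omega$ be a primitive element of $\K=\F_{p^{k+1}}$. Choose distinct $\alpha_1,\ldots,\alpha_m\in\F$, and let $V$ be the $k\times m$ matrix with columns $(1,\alpha_j,\ldots,\alpha_j^{k-1})^t$. Cut $V$ into consecutive blocks $V_1,\ldots,V_{m/r}$ of $r$ columns each. Let $A$ be the $r\times(r+1)$ matrix with $1$ in the positions $(j,j)$, with $\omega$ in the positions $(j,j+1)$, and with zeros elsewhere. A message $x\in\K^k$ is encoded as $xG$, where
$$G=V\cdot(I_{m/r}\otimes A)=(V_1A,\ldots,V_{m/r}A).$$
\end{cnstr}

For example, when $r=3$, a block $u=(u_1,u_2,u_3)$ of RS symbols is re-encoded as
$$uA=(u_1,\;u_2+\omega u_1,\;u_3+\omega u_2,\;\omega u_3).$$
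In general,
\begin{equation}
uA=(u,0)+(0,\omega u).
\label{eq:A}
\end{equation}
We call the $r+1$ symbols of $xV_iA$ the $i$-th \emph{group} of the codeword.

\medskip
\noindent{\bf Remarks}
\begin{itemize}
\item The vector $xV$ lists the values of the polynomial $x_1+x_2z+\cdots+x_kz^{k-1}$ at $\alpha_1,\ldots,\alpha_m$. Hence it has at most $k-1$ zeros when $x\neq0$.
\item Primitivity of $\omega$ is used only through the equality $\K=\F[\omega]$.
\end{itemize}

\begin{theo}
\label{thm:main}
Construction~\ref{con:main} gives an optimal $(n,k,r)$ LRC. That is, the code has dimension $k$, every symbol has locality $r$, and the minimum distance is $d=n-k-\lceil k/r\rceil+2$.
\end{theo}

\section{Projections to the Base Field}
\label{sec:proj}

The following lemma compares a message $x$ over $\K$ with a message $x'$ over $\F$. A single $x'$ serves all the groups at once.

\begin{lem}
\label{lem:proj}
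Let $\K=\F[\omega]$ be a field extension of finite degree greater than $k$. For every nonzero $x\in\K^k$ there is a nonzero $x'\in\F^k$ with the following property. If $B$ is a $k\times r$ matrix over $\F$ and $x'B\neq0$, then
$$\wt(xBA)\ge \wt(x'B)+1.$$
\end{lem}

\begin{IEEEproof}
Let $W$ be the $\F$-span of $x_1,\ldots,x_k$. It is nonzero, and it is not all of $\K$ because $\dim W\le k$. If $\omega W\subseteq W$, then $W$ would be closed under multiplication by $\F[\omega]=\K$, and so would equal $\K$. Hence $\omega x_j\notin W$ for some $j$. Choose an $\F$-linear map $\lambda:\K\to\F$ that vanishes on $W$ but not at $\omega x_j$, and let it act on vectors entrywise. Set $x'=\lambda(\omega x)$, which is nonzero.

Put $u=xB$. Since $B$ is a matrix over $\F$, we have $\lambda(u)=\lambda(x)B=0$ and $\lambda(\omega u)=x'B$. By \eqref{eq:A},
$$\lambda(uA)=(0,\;x'B).$$
So $uA$ has $\wt(x'B)$ entries outside $\ker\lambda$, and these are nonzero. It also has a nonzero entry inside $\ker\lambda$. Indeed, $u\neq0$ because $x'B\neq0$, and by \eqref{eq:A} the first nonzero entry of $u$ appears unchanged in $uA$.
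\end{IEEEproof}

\section{Optimality of the Code Construction}
\label{sec:opt}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $x\neq0$, and take $x'$ from Lemma~\ref{lem:proj}. The RS codeword $x'V$ has at least $m-k+1$ nonzero symbols, so at least $\lceil (m-k+1)/r\rceil$ of its blocks $x'V_i$ are nonzero. Apply the lemma with $B=V_i$ for each of these blocks, and add the inequalities:
$$\wt(xG)\ge (m-k+1)+\left\lceil\frac{m-k+1}{r}\right\rceil=n-k-\left\lceil\frac{k}{r}\right\rceil+2.$$
The equality uses $n=m+m/r$ and $\lfloor (k-1)/r\rfloor=\lceil k/r\rceil-1$. In particular $xG\neq0$, so the dimension is $k$.

This weight is attained. If $x$ is the coefficient vector of $\prod_{j<k}(z-\alpha_j)$, then $xV$ begins with $k-1$ zeros. By \eqref{eq:A}, the codeword $xG$ then begins with $k-1+\lfloor (k-1)/r\rfloor=k+\lceil k/r\rceil-2$ zeros.

Finally, by \eqref{eq:A} every group $(y_0,\ldots,y_r)=uA$ satisfies $\sum_{j=0}^r(-\omega)^{-j}y_j=0$. All the coefficients are nonzero, so each symbol is determined by the other $r$ symbols of its group.
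\end{IEEEproof}

\section{Decoding Beyond the Minimum Distance}
\label{sec:mr}

The proof of Theorem~\ref{thm:main} is now complete. The argument in \cite{tpd} passes through a finer statement, which identifies the sets of $k$ symbols from which the message can be decoded. In the language of \cite{bhh,ghjy}, it says that the code is partial MDS, or maximally recoverable (see \cite{bg} for a survey). This statement also follows from Lemma~\ref{lem:proj}.

\begin{cor}
\label{cor:mr}
In Construction~\ref{con:main}, a set $\mathcal{S}$ of $k$ coordinates determines the message if and only if it contains no entire group.
\end{cor}

\begin{IEEEproof}
The columns of $G$ in one group are linearly dependent, so the condition is necessary. Conversely, let $\mathcal{S}$ have $s_i\le r$ coordinates in the $i$-th group, and suppose that $xG$ vanishes on $\mathcal{S}$ for some $x\neq0$. Take $x'$ from Lemma~\ref{lem:proj}. Each block $x'V_i$ has at least $s_i$ zeros. This is clear if $x'V_i=0$, and otherwise
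$$\wt(x'V_i)\le\wt(xV_iA)-1\le r-s_i.$$
Thus $x'V$ has at least $\sum_i s_i=k$ zeros, although $x'\neq0$. This is a contradiction.
\end{IEEEproof}

As observed in \cite{tpd}, a union bound over the groups now shows that $k$ uniformly chosen symbols fail to determine the message with probability at most $\frac{n}{r+1}(k/n)^{r+1}$.

\section{Generalization of the Construction}
\label{sec:gen}

Let $\delta\ge2$. In an $(n,k,r,\delta)$ LRC, every symbol lies in an $(r+\delta-1,r)$ MDS local code, so that $\delta-1$ erasures in one group can be repaired locally. Prakash {\it et al.} \cite{pklk} proved that every linear code of this kind satisfies
\begin{equation}
d\le n-k+1-\left(\left\lceil\frac{k}{r}\right\rceil-1\right)(\delta-1).
\label{eq:bound2}
\end{equation}
In \cite{tpd} this bound is attained by replacing $A$ with a matrix of high powers of $\omega$. Lemma~\ref{lem:proj} suggests a different generalization, which is to repeat the bidiagonal encoding.

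\begin{cnstr}
\label{con:gen}
Let $r$ divide $m$, let $r\le k\le m$, and put $n=\frac{m}{r}(r+\delta-1)$. Take $\F$ and $V$ as in Construction~\ref{con:main}, and set $\K_0=\F$. For $s=1,\ldots,\delta-1$, let $\K_s=\K_{s-1}[\omega_s]$ be an extension of degree $k+1$, and let $A_s$ be the matrix $A$ with $r+s-1$ and $\omega_s$ in place of $r$ and $\omega$. Put $A^*=A_1\cdots A_{\delta-1}$. The code over $\K_{\delta-1}$ is generated by $G^*=(V_1A^*,\ldots,V_{m/r}A^*)$.
\end{cnstr}

\begin{theo}
Construction~\ref{con:gen} gives an $(n,k,r,\delta)$ LRC that meets \eqref{eq:bound2} with equality.
\end{theo}

\begin{IEEEproof}
Given a nonzero message $x=x^{(\delta-1)}$, use Lemma~\ref{lem:proj} repeatedly to obtain nonzero vectors $x^{(s-1)}=(x^{(s)})'$ over $\K_{s-1}$. The choice of $x'$ in the lemma does not depend on $r$. Let $B$ be a $k\times r$ matrix over $\F$ with $x^{(0)}B\neq0$. Applying the lemma to the matrices $BA_1\cdots A_{s-1}$ over $\K_{s-1}$, for $s=1,\ldots,\delta-1$ in turn, gives
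\begin{equation}
\wt(xBA^*)\ge\wt(x^{(0)}B)+\delta-1.
\label{eq:iter}
\end{equation}
The same argument, with messages of length $r\le k$ and with $B=I_r$, shows that $\wt(uA^*)\ge\delta$ for all $u\neq0$. Hence $A^*$ generates an $(r+\delta-1,r)$ MDS code, which is the local code of every group. Summing \eqref{eq:iter} over the nonzero blocks $x^{(0)}V_i$ gives
$$\wt(xG^*)\ge (m-k+1)+(\delta-1)\left\lceil\frac{m-k+1}{r}\right\rceil,$$
and this is the right-hand side of \eqref{eq:bound2}.
\end{IEEEproof}

\section{Conclusions}

The optimality of the codes of Tamo, Papailiopoulos and Dimakis follows from one projection to the base field. The RS code supplies $m-k+1$ nonzero symbols, and each group that these symbols meet supplies one more. The same lemma identifies the decodable sets of $k$ symbols, and iterating it gives optimal $(n,k,r,\delta)$ LRCs. Our method simplifies the analysis but does not reduce the field size. It also bypasses the matroid formula of \cite{tpd} for the distance of a general linear code, which remains a separate result.

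\begin{thebibliography}{99}

\bibitem{azure}
C.~Huang, H.~Simitci, Y.~Xu, A.~Ogus, B.~Calder, P.~Gopalan, J.~Li, and S.~Yekhanin, ``Erasure coding in Windows Azure Storage,'' in {\it Proc. USENIX Annual Technical Conference}, 2012.

\bibitem{xoring}
M.~Sathiamoorthy, M.~Asteris, D.~Papailiopoulos, A.~G. Dimakis, R.~Vadali, S.~Chen, and D.~Borthakur, ``XORing elephants: Novel erasure codes for big data,'' {\it Proc. VLDB Endowment}, vol.~6, no.~5, 2013.

\bibitem{ghsy}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' {\it IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{pd}
D.~S. Papailiopoulos and A.~G. Dimakis, ``Locally repairable codes,'' {\it IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014. arXiv:1206.3804.

\bibitem{tpd}
I.~Tamo, D.~S. Papailiopoulos, and A.~G. Dimakis, ``Optimal locally repairable codes and connections to matroid theory,'' arXiv:1301.7693, 2013.

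\bibitem{srkv}
N.~Silberstein, A.~S. Rawat, O.~O. Koyluoglu, and S.~Vishwanath, ``Optimal locally repairable codes via rank-metric codes,'' in {\it Proc. IEEE ISIT}, 2013. arXiv:1301.6331.

\bibitem{tb}
I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,'' {\it IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014. arXiv:1311.3284.

\bibitem{delsarte}
P.~Delsarte, ``On subfield subcodes of modified Reed-Solomon codes,'' {\it IEEE Trans. Inf. Theory}, vol.~21, no.~5, 1975.

\bibitem{stichtenoth}
H.~Stichtenoth, ``On the dimension of subfield subcodes,'' {\it IEEE Trans. Inf. Theory}, vol.~36, no.~1, 1990.

\bibitem{gabidulin}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,'' {\it Problems of Information Transmission}, vol.~21, no.~1, 1985.

\bibitem{bhh}
M.~Blaum, J.~L. Hafner, and S.~Hetzler, ``Partial-MDS codes and their application to RAID type of architectures,'' {\it IEEE Trans. Inf. Theory}, vol.~59, no.~7, 2013. arXiv:1205.0997.

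\bibitem{ghjy}
P.~Gopalan, C.~Huang, B.~Jenkins, and S.~Yekhanin, ``Explicit maximally recoverable codes with locality,'' {\it IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014. arXiv:1307.4150.

\bibitem{bg}
J.~Brakensiek and V.~Guruswami, ``Maximal recoverability: A nexus of coding theory,'' {\it IEEE BITS the Information Theory Magazine}. Extended version: arXiv:2602.22042, 2026.

\bibitem{pklk}
N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal linear codes with a local-error-correction property,'' in {\it Proc. IEEE ISIT}, 2012.

\end{thebibliography}

\end{document}
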